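# Anytime validity with early rejection: a few extra observations suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koning and van Meer showed that every test on $N$ observations is matched by a $[0,1]$-valued anytime-valid test. That test need not ever reject before time $N$. We show that a bounded number of extra observations buys a $\{0,1\}$-valued anytime-valid test that does reject early. For an arbitrary i.i.d. null, no power is lost outside an explicit indifference zone. For a point null in an exponential family, no power is lost at any alternative, and three extra observations suffice for every test when $N$ is large. One suffices for Gaussian or Poisson data. The resulting test rejects after $O(\log N)$ observations at fixed alternatives, and saves at least order $N/\log N$ observations on average at local ones. For one-sided and chi-square tests we prove matching lower bounds with exact constants.

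## 1. Previous results

Let $X_1,X_2,\dots$ be i.i.d. with natural filtration $(\mathcal F_n)$, and fix $\alpha\in(0,1)$. A *test* is a $[0,1]$-valued statistic.

The main theorem of Koning and van Meer [1, Theorems 1–2] says that a level-$\alpha$ test $\phi$ on $N$ observations induces an anytime-valid test $\phi_n=E_P[\phi\mid\mathcal F_n]$ with $\phi_N=\phi$. For a dominated composite null, one takes an essential infimum over $P$. As they note, this construction has three limitations:

- For the $z$-test, $0<\phi_n<1$ for all $n<N$, so no rejection occurs before $N$.
- For composite nulls the induced test may be $0,\dots,0,\phi$.
- Testing cannot continue once $\phi=0$.

Binary early decisions are usually obtained by giving up some power. Lan, Simon and Halperin [2] reject when $\phi_n$ crosses a constant threshold. Holmes and Walker [3] develop this into a general conversion of fixed-sample tests. They report that in typical examples a maximal sample size about 2% larger restores the power. For the $z$-test with $\alpha<1/2$, any threshold of at least $1/2$ requires $X_1+\dots+X_n\ge z_{1-\alpha}\sqrt N$. Such rules therefore need order $\sqrt N$ observations at a fixed alternative.

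For particular tests, classical boundaries retain nearly all of the fixed-sample power [4, 5]. With no extra observations, the one-sided $z$-test cannot be stopped early without loss; see [3], the related admissibility results in [6], and Section 7. Clerico et al. [7] optimize the rejection time at one specified alternative by dynamic programming.

I know of no earlier result that covers every test with a bounded number of extra observations, or that determines how early one can reject without losing power.

## 2. New results

A *rejection time* is a stopping time $\tau\in\{0,1,\dots,\infty\}$, which may use an independent uniform variable $U$. It has *level $\alpha$* if $P(\tau<\infty)\le\alpha$ for every null law $P$. Then $1\{\tau\le n\}$ is a binary anytime-valid test in the sense of [1]. Our constructions use $U$ only at the deadline, as a randomized fixed-sample test would.

An *e-process* is an adapted process $W_n\ge0$ with $E_P[W_\sigma1\{\sigma<\infty\}]\le1$ for every stopping time $\sigma$ and every null $P$.

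### 2.1 Arbitrary null hypotheses

**Theorem 1.** Let $H$ be any set of laws on any measurable space, and let $\phi$ be a level-$\alpha$ test of $H$ on $N$ observations. Let $\chi\in[-1,1]$ be a statistic of $j$ observations with $E_P\chi\le0$ for all $P\in H$. For $\eta\in(0,1)$ put
$$M=N+1+j,\qquad \delta=\frac{\alpha(1-\alpha)\,\eta}{(1+\eta)(N+1)}.$$

1. There is a test $\psi$ on $M$ observations, of level $\alpha-\delta$, such that $E_Q\psi\ge E_Q\phi$ for every $Q$ with $E_Q\chi\ge\eta$.
2. Let $W$ be any e-process. Let $\psi_n\geq0$ be adapted, with $\psi_n\le E_P[\psi\mid\mathcal F_n]$ $P$-a.s. for all $P\in H$. There is a level-$\alpha$ rejection time $\tau$ with $Q(\tau\le M)\ge E_Q\phi$ for all $Q$ as in part 1, and
$$\tau\le\inf\{n\ge0:\psi_n+\delta W_n\ge1\}.$$

One can take $\psi_n$ to be the induced test of [1], or simply $0$. No dominating measure is needed. The test continues past $M$ and has power one wherever $W_n\to\infty$ almost surely.

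For the one-sided $t$-test, take $\chi=\operatorname{sign}X_1$ and $\eta=1/N$. With two extra observations, no power is lost at standardized effects of at least $2/N$, and one may reject as soon as $W_n\ge(N+1)^2/(\alpha(1-\alpha))$. For any nonparametric two-sample test on pairs of observations, three extra pairs suffice: take for $\chi$ a bounded unbiased estimator of a squared maximum mean discrepancy [8].

### 2.2 No loss at any alternative

Let $P_\theta(dx)=e^{\theta\cdot x-\kappa(\theta)}P_0(dx)$ on $\mathbb R^d$, with $0$ in the interior of $\Theta=\{\kappa<\infty\}$. Standardize so that $E_0X=0$ and $\operatorname{Cov}_0X=\mathrm{Id}$. The null is $\theta=0$ unless stated otherwise. This includes testing any fully supported law on a finite set. Write
$$S_n=\sum_{i\le n}X_i,\quad Z_n=\frac{S_n}{\sqrt N},\quad \Lambda_n^\theta=e^{\theta\cdot S_n-n\kappa(\theta)},\quad I(\theta)=\mathrm{KL}(P_\theta\|P_0).$$
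With $m$ extra observations, put
$$M=N+m,\qquad \varepsilon=m/N,\qquad L=\log(N/m).$$

Call $\tau$ *lossless* for $\phi$ if it has level $\alpha$ and
$$P_\theta(\tau\le M)\ge E_\theta\phi\quad\text{at every alternative }\theta.$$
Call $\phi$ *regular* if it is a function of $S_N$, has size exactly $\alpha$, and equals $1$ a.s. on $\{\nu\cdot Z_N>R\}$ for some unit vector $\nu$, where $R=\sqrt{2d/\alpha}$. By Lemma 1 below, every level-$\alpha$ test is dominated at all $\theta$ by a regular one. So the next theorem gives a lossless rejection time for every test.

**Theorem 2.** For $\gamma\in(0,1)$ there is $\varepsilon_0>0$, depending only on $\gamma$, $\alpha$ and the family, with the following property. If $3\le m\le\varepsilon_0N$, $\phi$ is regular, and $W$ is any e-process, then there is a lossless $\tau\in\{0,\dots,M,\infty\}$ with
$$\tau\le\sigma:=\inf\{n\le N-m:\ \phi_n+\varepsilon^{1+\gamma}W_n\ge1\},\qquad \phi_n=E_0[\phi\mid\mathcal F_n].\tag{1}$$

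The conclusion also holds for $m\ge2$, with level $\alpha$ on the whole composite null, in two one-sided problems:

- **(A)** $d=1$, the null is $\theta\le0$, $\phi$ is the uniformly most powerful test, and $W_n$ is a nondecreasing function of $S_n$.
- **(B)** The data are normal with unknown variance, the null is that the mean is at most $0$, and $\phi$ is the $t$-test. Here $\phi_n$ and $W_n$ refer to the filtration of the $t$-statistics, and $W_n$ is a nondecreasing function of the $n$th $t$-statistic.

If $P_0$ is infinitely divisible, then $m\ge1$ suffices for the point null and for (A).

### 2.3 How early one can reject

Now let $N\to\infty$ and $m=m_N=o(N)$, with $m$ at least the minimum allowed in Theorem 2. Constant $m$ is permitted.

**Theorem 3.** Every sequence of level-$\alpha$ tests of $\theta=0$ has lossless rejection times with both of these properties:

- At each fixed nonzero $\theta\in\operatorname{int}\Theta$, $\ \tau\le(1+o_P(1))\,L/I(\theta)$.
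- At $\theta=h/\sqrt N$ with $h$ fixed, $\ E_\theta[\tau\wedge M]\le N-c_hN/L$ for some $c_h>0$ and all large $N$.

A *standard test* has size $\alpha$ and rejects when $g(Z_N)>r_N$, randomizing at equality. Either $d=1$, $g(z)=z$ and the alternatives are $\theta>0$, or $g(z)=|z|$ and the alternatives are $\theta\ne0$. These are the one-sided test and the chi-square score test. They are regular by Chebyshev's inequality, and $r_N$ converges to some $r$ by the central limit theorem. Put $\rho(z)=(g(z)-r)_+$.

**Theorem 4.** For a standard test, one sequence of lossless rejection times satisfies all of the following.

- **(a)** At $\theta=h/\sqrt N$: $\quad\dfrac LN(N-\tau)_+=\tfrac12\rho(Z_N)^2+o_P(1)$.
- **(b)** At alternatives $\theta=u\sqrt{2L/N}$: $\quad\dfrac\tau N=\dfrac1{1+|u|^2}+o_P(1)$.
- **(c)** At fixed alternatives $\theta\in\operatorname{int}\Theta$: $\quad\dfrac\tau L=\dfrac1{I(\theta)}+o_P(1)$.

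No lossless sequence does better in any of these regimes. Every lossless sequence satisfies (a) with "$\le$", and (b) and (c) with "$\ge$".

Parts (b) and (c) both say that the optimal rejection time obeys
$$\frac1\tau\sim\frac1N+\frac{I(\theta)}{\log(N/m)}.$$
For the $z$-test at a fixed alternative, a single extra observation moves the rejection time from $N$ to about $2\log N/\theta^2$, with no loss of power anywhere.

The construction evaluates $\phi$ on overlapping samples and lets fresh observations decide when the results disagree. The gain pays for the term involving $W_n$. Reserving a little error probability for early stopping is the classical Haybittle–Peto idea (see [5]). For the $z$-test, the boundary underlying (b) has the shape proposed by Xiong [4].

## 3. Proof of Theorem 1

Let $\bar\phi$ be the average of $\phi$ over all ordered choices of $N$ distinct observations among the first $N+1$. For any law $P$, put $p=E_P\phi=E_P\bar\phi$.

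A U-statistic of order $N$ on $N+1$ observations has variance at most $N/(N+1)$ times that of its symmetrized kernel [9]. The kernel takes values in $[0,1]$, so its variance is at most $p(1-p)$. Therefore
$$E_P[\bar\phi(1-\bar\phi)]=p(1-p)-\operatorname{Var}_P\bar\phi\ge\frac{p(1-p)}{N+1}.$$

Evaluate $\chi$ on the next $j$ observations and set
$$\psi=\bar\phi+\bar\phi(1-\bar\phi)\frac{\chi-\eta}{1+\eta}\in[0,1].$$
By independence, $E_Q\psi\ge E_Q\phi$ whenever $E_Q\chi\ge\eta$. For $P\in H$,
$$E_P\psi\le p-\frac{\eta\,p(1-p)}{(1+\eta)(N+1)}\le\alpha-\delta,$$
because the middle expression increases in $p$ and $p\le\alpha$. This proves part 1.

Let $\sigma=\inf\{n:\psi_n+\delta W_n\ge1\}$ and $A=\{\sigma<\infty\}$. Conditioning on $\mathcal F_n$ on each event $\{\sigma=n\}$ gives
$$E_P[1_A(1-\psi)]\le E_P[1_A(1-\psi_\sigma)]\le\delta E_P[1_AW_\sigma]\le\delta.\tag{2}$$
Set $\tau=\sigma\wedge M$ if $U<\psi$, and $\tau=\sigma$ otherwise. Then $P(\tau<\infty)=E_P[\psi+1_A(1-\psi)]\le\alpha$ and $Q(\tau\le M)\ge E_Q\psi$. ∎

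Inequality (2) holds equally when $\psi_n$ and $W_n$ are defined in a common subfiltration.

## 4. Three lemmas

Constants $c,C>0$ may depend on the family, on $\alpha$, and on fixed parameters. They do not depend on $N$, $m$ or the test. Norms $\|\cdot\|_p$ are taken under $P_0$.

For fixed $p$, large $N$, $n\le2N$ and bounded $t=\sqrt N|\theta|$, we have
$$\|S_n\|_p\le C\sqrt n,\qquad\|\Lambda_n^\theta\|_p\le C,\qquad\|\Lambda_n^\theta-1\|_p\le Ct.\tag{3}$$
The first is the usual moment bound for centered sums. The second follows from $E_0(\Lambda_n^\theta)^p=e^{n(\kappa(p\theta)-p\kappa(\theta))}$ and $\kappa(\theta)=O(|\theta|^2)$. The third follows from the first two by integrating the derivative of $s\mapsto\Lambda_n^{s\theta}$.

The first lemma is a weak form of the complete class theorem of Birnbaum and Matthes–Truax [10]. We include a proof.

**Lemma 1.** For every level-$\alpha$ test $\phi$ on $N$ observations, there is a regular test $\phi^*$ with $E_\theta\phi^*\ge E_\theta\phi$ for all $\theta\in\Theta$.

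*Proof.* By sufficiency, and by increasing $\phi$, we may assume that $\phi$ is a function of $Z=Z_N$ and has size $\alpha$. Let $(\theta_i)$ be nonzero and dense in $\operatorname{int}\Theta$.

Fix $l$. As $\psi(Z)$ ranges over size-$\alpha$ tests, the vectors $(E_{\theta_i}\psi-E_{\theta_i}\phi)_{i\le l}$ form a compact convex set containing $0$. The minimax theorem gives a test $\psi^{(l)}$ and a probability vector $\pi$ with two properties. The test dominates $\phi$ at $\theta_1,\dots,\theta_l$. It also maximizes $E_0[\psi f(Z)]$ among size-$\alpha$ tests, where $f(Z)=\sum_i\pi_i\Lambda_N^{\theta_i}$.

By the Neyman–Pearson lemma, for some $f_0$ the test equals $1$ on $\{f>f_0\}$ and $0$ on $\{f<f_0\}$. Thus $P_0(f\ge f_0)\ge\alpha$, while $P_0(|Z|\ge R)\le\alpha/2$. So $f\ge f_0$ somewhere in the open ball of radius $R$.

The function $f$ is convex, analytic and nonconstant, so it has no local maximum. Hence $f(z_1)>f_0$ for some $|z_1|<R$. Let $\nu_l$ be the direction of $\nabla f(z_1)$, or any unit vector if this gradient vanishes. By convexity, $\psi^{(l)}=1$ on $\{\nu_l\cdot Z>R\}$.

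Pass to a subsequence along which $\nu_l\to\nu$ and $\psi^{(l)}\to\phi^*$ in the weak-star topology. The limit has size $\alpha$, and
$$E_0[(1-\phi^*)1\{\nu\cdot Z>R\}]\le\lim_lP_0(\nu\cdot Z>R\ge\nu_l\cdot Z)=0.$$
It dominates $\phi$ at every $\theta_i$, hence on $\operatorname{int}\Theta$ by continuity. For a boundary point $\theta\in\Theta$, apply dominated convergence along $s\theta$ as $s\uparrow1$. ∎

For $m/5\le k\le m$, let $\phi'$ denote $\phi$ evaluated with $X_{N-k+1},\dots,X_N$ replaced by $X_{N+1},\dots,X_{N+k}$. Put $K=N+k$. The next lemma shows that $\phi$ and $\phi'$ disagree often enough. Its proof is a version of the Margulis–Russo argument for influences.

**Lemma 2.** Fix $\lambda>0$. If $\phi$ is regular and $N$ is large, then
$$E_0|\phi-\phi'|\ge c\,\varepsilon^{1/2+\lambda}.$$
The same holds for the $t$-test in the family $\mathcal N(\theta,1)$.

*Proof.* Put $\beta(t)=E_{t\nu/\sqrt N}\phi$, so that $\beta(0)=\alpha$. At parameter $h\nu/\sqrt N$, the statistic $\nu\cdot Z_N$ has mean $h+o(1)$ and variance $1+o(1)$, uniformly in $\nu$. By Chebyshev's inequality, $\beta(h)\ge(1+\alpha)/2$ for a sufficiently large constant $h$. This also holds for the $t$-test with $\nu=1$, since then $\beta(h)\to\Phi(h-z_{1-\alpha})$.

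Hence $\beta'(t)\ge c$ for some $t\in[0,h]$. Set $\theta=t\nu/\sqrt N$ and
$$Y=k^{-1/2}\sum_{N-k<i\le N}\nu\cdot(X_i-E_\theta X).$$
The test $\phi$ is symmetric in its arguments, and $\phi'$ is independent of $Y$. Therefore
$$\beta'(t)=\sqrt{N/k}\;E_\theta[\phi Y]=\sqrt{N/k}\;E_0[(\phi-\phi')\,Y\Lambda_K^\theta].$$
By (3), every fixed moment of $Y\Lambda_K^\theta$ is bounded. Hölder's inequality with exponent $1+2\lambda$, together with $|\phi-\phi'|\le1$, gives
$$c\sqrt\varepsilon\le(E_0|\phi-\phi'|)^{1/(1+2\lambda)}.\qquad∎$$

**Lemma 3.** There is a constant $B\ge1$ with the following property. For every $k\ge1$ there are statistics $a\in\mathbb R^d$ and $b\in\mathbb R$ of $2k$ observations, with $|a|,|b|\le B$ and $E_0b=0$, such that
$$|E_\theta a-u|\le B|u|^2,\qquad E_\theta b\ge\min(|u|^2,1)$$
for all $\theta\in\Theta$, where $u=\sqrt k\,\theta$.

*Proof.* Let $V=S_k/\sqrt k$. Under $P_\theta$, its law is the exponential tilt by $u$ of its null law. Its fourth null moment is bounded in $k$. So there is a constant $r_0$ such that, for every $k$, the event $\Omega=\{|V|\le r_0\}$ satisfies
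$$p:=P_0(\Omega)\ge\tfrac12,\qquad\Sigma:=\operatorname{Cov}_0(V\mid\Omega)\succeq\tfrac12\mathrm{Id}.$$

Let $v_0=E_0[V\mid\Omega]$ and $a=p^{-1}\Sigma^{-1}(V-v_0)1_\Omega$. Then $E_0a=0$ and $E_0[aV^\top]=\mathrm{Id}$. For $|u|$ below a fixed constant, uniformly in $k$,
$$E_\theta a=e^{-k\kappa(u/\sqrt k)}E_0[ae^{u\cdot V}]=u+O(|u|^2).$$
For larger $|u|$ the same estimate holds because $a$ is bounded.

Next let $G=((V-v_0)1_\Omega,\ 1_\Omega-p)$, which is bounded and has null mean $0$. We claim that $|E_\theta G|\ge c\min(|u|,1)$.

If $P_\theta(\Omega)\le1/4$, the last coordinate proves the claim. Otherwise put $\nu=u/|u|$, and tilt $P_0(\cdot\mid\Omega)$ by $e^{t\nu\cdot V}$ for $t\geq0$. The tilted density is at least $e^{-2r_0t}$. The derivative in $t$ of the tilted mean of $\nu\cdot V$ is its tilted variance, which is therefore at least $\frac12e^{-2r_0t}$. Integrating gives
$$\nu\cdot E_\theta[(V-v_0)1_\Omega]\ge\tfrac18e^{-2r_0}\min(|u|,1),$$
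which proves the claim.

Take $b=c^{-2}G_1\cdot G_2$, where $G_1,G_2$ are computed from two disjoint blocks of $k$ observations. Then $E_\theta b=c^{-2}|E_\theta G|^2$. ∎

## 5. Proof of Theorem 2

Put $\delta=\varepsilon^{1+\gamma}$, $\lambda=\gamma/3$ and $A=\{\sigma<\infty\}$. Small $\varepsilon$ forces $N$ to be large. As in (2),
$$A\in\mathcal F_{N-m},\qquad E_0[1_A(1-\phi)]\le\delta.\tag{4}$$

From (4) we will construct a level-$\alpha$ test $\psi\ge1_A$ on $M$ observations that dominates $\phi$ at every alternative. This suffices. Set $\tau=\sigma$ on $A$. Off $A$, set $\tau=M$ if $U<\psi$ and $\tau=\infty$ otherwise. Then $P_\theta(\tau<\infty)=P_\theta(\tau\le M)=E_\theta\psi$.

### 5.1 The point null

Let $k=\lfloor m/3\rfloor$ and $\bar\phi=(\phi+\phi')/2$. The test $\bar\phi$ has the same power function as $\phi$, and
$$\tfrac12|\phi-\phi'|\le\min(\bar\phi,1-\bar\phi).\tag{5}$$
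Define the $\mathcal F_K$-measurable variables
$$D=1_A(1-\bar\phi),\qquad T=\tfrac12|\phi-\phi'|\,1_{A^c}\,1\{|S_K|\le\varepsilon^{-\lambda}\sqrt N\}.$$
Here $D$ is the rejection probability added by early stopping, and $T$ is the amount of disagreement available to compensate for it. Put $\delta_0=E_0D$, $w=E_0T$ and $y=E_0[DS_K]$.

The event $A$ does not involve the exchanged blocks, so $\delta_0\le\delta$. By Lemma 2, (5), and Markov's inequality with (3),
$$w\ge c\varepsilon^{1/2+\lambda}-\delta-C\varepsilon\ge c'\varepsilon^{1/2+\lambda}.$$
Hölder's inequality with $p=(1+\gamma)/\lambda$ gives
$$|y|\le\|S_K\|_p\,\delta^{1-1/p}\le C\sqrt N\,\delta\,\varepsilon^{-\lambda}.$$
Set
$$\eta=\frac{\delta_0}w,\qquad v(s)=\frac{y-\delta_0s}{w\sqrt k}.$$
Then $\eta\le C\varepsilon^{1/2+2\lambda}$, and on $\{T>0\}$ we have $|v(S_K)|\le C\varepsilon^{\gamma-2\lambda}=C\varepsilon^\lambda$. So for small $\varepsilon$,
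$$\eta+B|v(S_K)|\le\frac1{2B}\quad\text{on }\{T>0\}.\tag{6}$$

Compute the statistics $a,b$ of Lemma 3 from $X_{K+1},\dots,X_{K+2k}$, and define
$$\xi=-\eta-v(S_K)\cdot a+\frac b{2B},\qquad\psi=\bar\phi+D+T\xi.$$
By (6), $|\xi|\le1$ on $\{T>0\}$. By (5), $\psi\in[0,1]$, and $\psi=1$ on $A$. Its size is $\alpha+\delta_0-w\eta=\alpha$.

It remains to show that $E_\theta[T\xi]\ge-E_\theta D$ for all $\theta$. Let $u=\sqrt k\,\theta$, and write $E_\theta[\xi\mid\mathcal F_K]=x(S_K)$. Consider a value $s$ of $S_K$ on $\{T>0\}$.

If $|u|\ge1$, Lemma 3 and (6) give $x(s)\ge0$, and we are done.

If $|u|<1$, they give
$$x(s)\ge-\eta-v(s)\cdot u+\Big(\frac1{2B}-B|v(s)|\Big)|u|^2\ge-\eta-v(s)\cdot u.$$
By the definitions of $\eta$ and $v$, and because $1+z\le e^z$,
$$w\,(\eta+v(s)\cdot u)=E_0\big[D\,(1+\theta\cdot(S_K-s))\big]\le E_0\big[De^{\theta\cdot(S_K-s)}\big].$$
Multiplying by $e^{\theta\cdot s-K\kappa(\theta)}$ shows that $\Lambda_K^\theta\,x(S_K)\ge-E_\theta D/w$ on $\{T>0\}$. Therefore
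$$E_\theta[T\xi]=E_0[T\Lambda_K^\theta\,x(S_K)]\ge-E_\theta D.$$

### 5.2 The one-sided problems

Let $k=\lfloor m/2\rfloor$ and $V=(S_{K+k}-S_K)/\sqrt k$. In case (B), the test constructed below is scale invariant, so we may work in the family $\mathcal N(\theta,1)$.

We need a nondecreasing function $a$ of $V$ with
$$|a|\le\tfrac12,\qquad E_0a=0,\qquad E_\theta a\ge c\min(\sqrt k\,\theta,1)\quad(\theta\ge0).$$
In (B), take $a=\frac12\operatorname{sign}V$. In (A), let $f$ clip its argument to $[-r_0,r_0]$, with $r_0$ so large that $E_0[Vf(V)]\ge1/2$ for every $k$. Take $a=(f(V)-E_0f(V))/(4r_0)$. As a function of $\sqrt k\,\theta$, its mean is nondecreasing and has derivative at least $1/(8r_0)$ at $0$. Its second derivative is bounded near $0$, uniformly in $k$. This gives the required bound.

Keep $\bar\phi$, $D$ and $\delta_0$ as before, and now put
$$T=\tfrac12|\phi-\phi'|1_{A^c},\quad w=E_0T,\quad\eta=\delta_0/w,\quad\xi=a-\eta,\quad\psi=\bar\phi+D+T\xi.$$
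Again $w\ge c\varepsilon^{1/2+\lambda}$ and $\eta\le C\varepsilon^{1/2+2\lambda}$, so $\psi\ge1_A$ is a test with $E_0\psi=\alpha$. For $\theta>0$,
$$E_\theta\psi-E_\theta\phi=E_\theta D+E_\theta T\,(E_\theta a-\eta).$$

This is nonnegative if $E_\theta a\ge\eta$. Otherwise $\sqrt k\,\theta\le C\eta$, so $t:=\sqrt N\theta\le C\varepsilon^{2\lambda}$. By (3) and Hölder's inequality with the same $p$ as above,
$$|E_\theta D-\delta_0|\le Ct\delta\varepsilon^{-\lambda},\qquad|E_\theta T-w|\le Ctw\varepsilon^{-\lambda}\le w/2.$$
Consequently, for small $\varepsilon$,
$$E_\theta\psi-E_\theta\phi\ge cwt\sqrt\varepsilon-Ct\delta\varepsilon^{-\lambda}\ge t\,(c'\varepsilon^{1+\lambda}-C\varepsilon^{1+2\lambda})\ge0.$$

To check the level for $\theta<0$, write
$$\psi=\max\Big\{1_A,\ \frac{1+\xi}2\max(\phi,\phi')+\frac{1-\xi}2\min(\phi,\phi')\Big\}.$$
This is nondecreasing in each of $1_A,\phi,\phi',a$.

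In (A), these four variables are nondecreasing in every observation, and $P_\theta$ is stochastically increasing in $\theta$. In (B), $\phi_n$ is a nondecreasing function of the $n$th $t$-statistic [1, Section 4]. All $t$-statistics are nondecreasing under a common shift of the data, and hence so are the four variables. In both cases $E_\theta\psi\le E_0\psi=\alpha$ for $\theta\le0$.

### 5.3 Infinitely divisible families

We split observations, as in data thinning [11]. Write each $X_i$ as a sum of three i.i.d. pieces, each following the $\theta$-tilt of the third convolution root of $P_0$. Multiplied by $\sqrt3$, the pieces form a standardized exponential family. Replacing $(N,m)$ by $(3N,3m)$ leaves $Z_N$, $\varepsilon$, regularity, monotonicity and (4) unchanged.

Since $3m\ge3$, the constructions above give a test $\psi$ of the pieces. Replace it by $E[\psi\mid X_1,\dots,X_M]$, which does not depend on $\theta$ by sufficiency. This preserves the power function and the inequality $\psi\ge1_A$. ∎

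## 6. Proofs of Theorems 3 and 4

Here $L\to\infty$, $L\le\log N$, and $m=Ne^{-L}=o(N/L)$.

### 6.1 Preliminary estimates

**Lemma 4.** Fix $v,\omega,x_0>0$. Uniformly over $vN/L\le j\le2N$, $0\le x\le x_0$ and $|s|\le x_0\sqrt{2jL}$,
$$P_0\big(|S_j|\ge x\sqrt{2jL}\big)\le e^{-x^2L+o(L)},\qquad P_0\big(|S_j-s|\le\omega\sqrt j\big)\ge e^{-|s|^2/(2j)-o(L)}.$$

*Proof.* We have $L/j\to0$, and $\kappa(\vartheta)\sim|\vartheta|^2/2$ as $\vartheta\to0$. For the first bound, apply Chernoff's inequality in each direction of a fixed finite net of the sphere, and then refine the net.

For the second, choose $\vartheta$ with $\nabla\kappa(\vartheta)=s/j$. Then $\vartheta=s/j+O(|s/j|^2)$. By a change of measure, the probability is at least
$$\exp\big(-\vartheta\cdot s+j\kappa(\vartheta)-\omega\sqrt j\,|\vartheta|\big)\,P_\vartheta\big(|S_j-s|\le\omega\sqrt j\big).$$
The exponent is $-|s|^2/(2j)+o(L)$. The last factor has a positive limit by Lyapunov's central limit theorem. ∎

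For $n<N$, define
$$J_n=\frac{N\rho(Z_n)^2}{2(N-n)L}.$$
If $\phi<1$, then $|S_N-S_n|\ge\sqrt N(\rho(Z_n)-|r_N-r|)$. So for fixed $v>0$, Lemma 4 gives
$$-\log(1-\phi_n)\ge(\min(J_n,2)-o(1))\,L,\tag{7}$$
uniformly over $n\le N-vN/L$ and over the data. For a general regular test, (7) holds with $\rho(z)=(\nu\cdot z-R)_+$.

Kolmogorov's maximal inequality gives the following estimates in the three regimes of Theorem 4.

**Regime (a).** Both $\max_{n\le N}|Z_n|$ and $\max_{n\le N}|\log\Lambda_n^\theta|$ are $O_P(1)$. Thus $J_n=o_P(1)$ uniformly over $n\le N-N/\sqrt L$. Over the remaining $n\le N$, we have $Z_n-Z_N=o_P(1)$ uniformly. With $n_v=\lfloor N-vN/L\rfloor$, it follows that
$$J_{n_v}=\frac{\rho(Z_N)^2}{2v}+o_P(1),\qquad\max_{n\le n_v}J_n=\frac{\rho(Z_N)^2}{2v}+o_P(1).\tag{8}$$

**Regime (b).** Uniformly over $t=n/N\le t_0<1$, we have $Z_n=tu\sqrt{2L}+o_P(\sqrt L)$. Hence, for each fixed $u'$,
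$$J_n=\frac{t^2|u|^2}{1-t}+o_P(1),\qquad\frac1L\log\Lambda_n^{u'\sqrt{2L/N}}=t\,(2u'\cdot u-|u'|^2)+o_P(1).\tag{9}$$
For $u'=u$, the two main terms sum to $t|u|^2/(1-t)$. This increases in $t$ and equals $1$ at $t=1/(1+|u|^2)$.

**Regime (c).** Uniformly over $n\le CL$, for each fixed $\theta'\in\Theta$,
$$J_n=o_P(1),\qquad\log\Lambda_n^{\theta'}=n\,(\theta'\cdot E_\theta X-\kappa(\theta'))+o_P(L).\tag{10}$$
For $\theta'=\theta$, the coefficient of $n$ is $I(\theta)$.

### 6.2 Attaining the rates

Let $(\theta_i)$ be dense in $\operatorname{int}\Theta$ with $\theta_1=0$, and let $(u_i)$ be dense in $\mathbb R^d$. In the one-sided case, use only nonnegative values. Take
$$W_n=\sum_{i\ge1}2^{-i-1}\Big(\Lambda_n^{\theta_i}+\Lambda_n^{u_i\sqrt{2L/N}}\Big)\ge\frac14,$$
omitting terms whose parameter lies outside $\Theta$.

Apply Theorem 2 with $\gamma=\gamma_N\to0$ so slowly that $\varepsilon\le\varepsilon_0(\gamma_N)$. By (1), we have $\tau\le n$ whenever $n\le N-m$ and
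$$\log W_n-\log(1-\phi_n)\ge(1+\gamma_N)L.\tag{11}$$
Fix $\zeta>0$.

In regime (c), take $n=\lceil(1+\zeta)L/I(\theta)\rceil$ and choose $\theta_i$ close to $\theta$. By (10), condition (11) holds with probability tending to one. This uses no property of $\phi$.

In regime (b), fix $t$ with $1/(1+|u|^2)<t<1$. Take $n=\lfloor tN\rfloor$ and choose $u_i$ close to $u$. By (7) and (9), condition (11) holds with probability tending to one.

In regime (a), (7), (8) and $W_n\ge1/4$ give, for each $v>0$,
$$P_\theta\big(\tfrac12\rho(Z_N)^2\ge(1+\zeta)v,\ \tau>n_v\big)\to0.\tag{12}$$
Since $Z_N$ is tight, applying (12) on finite grids of $v$ yields $\frac LN(N-\tau)_+\ge\frac12\rho(Z_N)^2-o_P(1)$.

For Theorem 3, first replace the test by a regular one using Lemma 1. The argument for regime (c) proves the first claim. Also, (12) holds with $\rho(z)=(\nu\cdot z-R)_+$. By the central limit theorem, $P_\theta(\nu\cdot Z_N\ge R+2)$ is bounded below uniformly in $\nu$. Taking $v=\zeta=1$ gives $E_\theta(N-\tau)_+\ge cN/L$. Finally, $\tau\wedge M\le N+m-(N-\tau)_+$ and $m=o(N/L)$. This proves Theorem 3.

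### 6.3 The converse in Theorem 4

Let $\tau$ be any lossless rejection time, and put $\psi=1\{\tau\le M\}$. Let $q(z)=z-r_N$ in the one-sided case and $q(z)=|z|^2-r_N^2$ otherwise. Write $q_+$ and $q_-$ for the positive and negative parts of $q$.

**Step 1: rejections inside the acceptance region are rare.** The function
$$F(\theta)=E_0[(\psi-\phi)e^{\theta\cdot S_M}]$$
is nonnegative at all alternatives, and $F(0)\le0$. Hence $F(0)=0$. In the one-sided case $F'(0)\ge0$. In the other case, $0$ is a local minimum, so the Laplacian of $F$ at $0$ is nonnegative. Either way $E_0[(\psi-\phi)q(Z_M)]\ge0$, which implies
$$E_0[\psi\,q_-(Z_M)]\le E_0\big[(1-\phi)\,q_+(Z_M)+\phi\,q_-(Z_M)\big].$$

Put $\Delta=Z_M-Z_N$, which is independent of $Z_N$. The integrand on the right vanishes unless $r_N$ lies between $g(Z_N)$ and $g(Z_M)$. In that case $|g(Z_N)-r_N|\le|\Delta|$ and $|q(Z_M)|\le C|\Delta|(1+|\Delta|)$.

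The multivariate Berry–Esseen theorem [12] bounds the error of the normal approximation to $Z_N$ by $CN^{-1/2}$, uniformly over convex sets. It gives $P_0(|g(Z_N)-r_N|\le x)\le C(x+N^{-1/2})$. Using $\|\Delta\|_p\le C\sqrt\varepsilon$ and $1/N\le\varepsilon$, we obtain
$$E_0[\psi\,q_-(Z_M)]\le CE_0\big[|\Delta|(1+|\Delta|)(|\Delta|+N^{-1/2})\big]\le C\varepsilon.$$
Let $\Gamma_n=E_0[q_-(Z_M)\mid\mathcal F_n]$. Conditioning and changing measure on each event $\{\tau=n\}$ gives, for every $\theta$,
$$E_\theta\big[1\{\tau\le N\}\,\Gamma_\tau/\Lambda_\tau^\theta\big]\le Ce^{-L}.\tag{13}$$

**Step 2: a lower bound on $\Gamma_n$.** Fix $v>0$, and suppose that $n\le N-vN/L$ and $J_n\le2$. For small $\omega>0$, choose $z^*$ with $g(z^*)\le r-3\omega$ and $|z^*-Z_n|\le\rho(Z_n)+3\omega$. For large $N$, $q_-$ is bounded below by a positive constant on the ball of radius $\sqrt2\,\omega$ about $z^*$.

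Apply Lemma 4 with $j=M-n$ and $s=\sqrt N(z^*-Z_n)$. It gives
$$-\log\Gamma_n\le\Big(\sqrt{J_n}+\frac{3\omega}{\sqrt{2v}}\Big)^2L+o(L).$$
Since $\omega$ is arbitrarily small, $-\log\Gamma_n\le(J_n+o(1))L$ uniformly in this range. Markov's inequality applied to (13) now gives, for every $\zeta>0$,
$$P_\theta\Big(\tau\le N-\frac{vN}L,\ \ J_\tau\le2,\ \ J_\tau+\frac{\log\Lambda_\tau^\theta}L\le1-\zeta\Big)\le e^{-\zeta L+o(L)}\to0.\tag{14}$$

**Step 3: the three regimes.** In regime (a), (8) and (14) give
$$P_\theta\big(\tau\le n_v,\ \tfrac12\rho(Z_N)^2\le(1-2\zeta)v\big)\to0.$$
Tightness and finite grids of $v$ yield $\frac LN(N-\tau)_+\le\frac12\rho(Z_N)^2+o_P(1)$.

In regime (b), (9) and (14) give $P_\theta(\tau\le t_0N)\to0$ for every $t_0<1/(1+|u|^2)$.

In regime (c), (10) and (14) give $P_\theta(\tau\le(1-2\zeta)L/I(\theta))\to0$.

Together with Section 6.2, this proves Theorem 4. ∎

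## 7. Sharpness and scope

**The exponent in (1) is optimal.** If $\varepsilon^{1+\gamma}$ could be replaced by $\varepsilon^{1-\gamma}$, then taking $W=\Lambda^\theta$ would contradict the converse in Theorem 4(c).

**Zero extra observations do not suffice.** For the one-sided $z$-test with $m=0$, uniqueness in the Neyman–Pearson lemma forces $1\{\tau\le N\}=\phi$ a.s. Since $\phi_n<1$ for $n<N$, every lossless $\tau$ is at least $N$.

**One extra observation does not always suffice.** Test a fair coin against a bias towards heads, with $\alpha=1/2$, $N$ odd, and $\phi$ the majority test. The leave-one-out average of $\phi$ on $N+1$ tosses is the majority test with ties broken fairly, which is most powerful. So with $m=1$, a lossless $\tau$ must also be most powerful. It cannot reject on a sequence of $N+1$ tosses with fewer than $(N+1)/2$ heads, and hence $\tau\ge(N+1)/2$. The number two in Theorem 2(A) is therefore optimal. I do not know whether three can be reduced to two for general tests.

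**Continuation requires an indifference zone.** Suppose that $\phi$ has size $\alpha$ and $\tau$ is lossless. Letting $\theta\to0$ gives $P_0(\tau\le M)=\alpha$, so $P_0(M<\tau<\infty)=0$. The same holds under every $P_\theta$, because the laws are equivalent on each $\mathcal F_n$. Thus rejection after the deadline, as in Theorem 1, cannot be combined with the exact domination of Theorem 2.

**Scope.** All results assume i.i.d. data, whereas [1] allows any filtration. Theorem 1 is explicit and holds for every $N$. Theorem 2 gives exact level and power inequalities, but its constant $\varepsilon_0$ has not been optimized. Exact domination is not proved here for nuisance-parameter problems other than the $t$-test.
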